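\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\hn}{\mathcal H^{n-1}}
\newcommand{\Ln}{\mathcal L^n}
\newcommand{\G}{\mathcal G}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dod}{\partial_D\Omega}
\newcommand{\sm}{\setminus}
\newcommand{\mres}{\llcorner}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A quantitative density result in $GSBD^2$]{A quantitative density result in $GSBD^2$ with an algebraic rate for the approximation of brittle fracture energies}
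\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that, in every dimension, a displacement with bounded Griffith energy can be replaced by one whose crack is regular at a prescribed scale $\delta$, raising the energy by at most $C\delta^\alpha$. The constants depend on the displacement only through the bound on its energy. The same holds starting from a phase field configuration. We deduce that the minimum of the Ambrosio--Tortorelli functional of linearised elasticity, with length $\varepsilon$ and residual stiffness $\eta$, differs from the minimum of the Griffith energy by at most $C(\varepsilon+\eta/\varepsilon)^\alpha$, and that finite elements of size $h$ add an error $C(h/\varepsilon)^\alpha$. The proof uses no regularity of minimisers and rests on a monotonicity formula valid for all displacements. It also shows that the strain of a Griffith minimiser lies in $L^{2+\gamma}$ up to the boundary.
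\end{abstract}
\maketitle

{\small\noindent\textbf{Keywords:} brittle fracture, phase field approximation, rate of convergence, strong approximation, higher integrability.

\noindent\textbf{MSC 2020:} 49Q20, 74R10, 49J45, 65N15.}

\tableofcontents

\section{Introduction}

In the theory of brittle fracture of Francfort and Marigo \cite{FM}, a body minimises the sum of its elastic energy and of the area of its crack. For small strains, a reference configuration $\Omega\subset\Rn$, $n\ge2$, and a displacement $u_0\in C^{1,1}(\Rn;\Rn)$ prescribed on $\dod$, this sum is the \emph{Griffith energy}
\begin{equation}\tag{G}\label{G}
\G(u):=\int_\Omega|e(u)|^2\dd x+\hn\big(J_u\cup(\dod\cap\{\operatorname{tr}u\ne u_0\})\big).
\end{equation}
Here $e(u)$ is the approximate symmetric gradient and $J_u$ is the jump set. For symmetric matrices we write $|A|^2:=\mathbb CA:A$, where $\mathbb C$ is any fixed positive definite elasticity tensor. The natural domain of $\G$ is the space $GSBD^2(\Omega)$ of Dal Maso \cite{DM}, in which minimisers exist \cite{CC21}.

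In computations, following Bourdin, Francfort and Marigo \cite{BFM}, one replaces \eqref{G} by the \emph{phase field} functional of Ambrosio and Tortorelli \cite{AT},
\[
\G_{\varepsilon,\eta}(u,v):=\int_\Omega\Big((v^2+\eta)|e(u)|^2+\frac{(1-v)^2}{4\varepsilon}+\varepsilon|\nabla v|^2\Big)\dd x .
\]
It is defined for $u\in H^1(\Omega;\Rn)$ and $v\in H^1(\Omega;[0,1])$ with $u=u_0$ and $v=1$ on $\dod$. This replacement is justified by $\Gamma$-convergence as $\varepsilon\to0$ and $\eta/\varepsilon\to0$, and the main ingredient is the density in energy of displacements with regular cracks. Density was proved by Chambolle \cite{Cha}, Iurlano \cite{Iur}, and Conti, Focardi and Iurlano \cite{CFI} under integrability assumptions, by Friedrich \cite{Fri} in the plane, and by Chambolle and Crismale \cite{CC} in general. For finite elements in the scalar case see \cite{BC}.

These theorems do not estimate the error made for a given $\varepsilon$. The approximations start by covering $J_u$ with cubes in which it is almost flat, and the size of these cubes depends on $u$ in an uncontrolled way. Regularity theorems, such as \cite{FLS} in the plane and the uniform rectifiability theorem of Labourie \cite{Lab}, concern minimisers of the limit problem and do not apply to those of $\G_{\varepsilon,\eta}$. We know of no rate of convergence for the minima in dimension $n\ge2$ without assumptions on the crack, even for the scalar functional.

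We prove such a rate by making the density theorem quantitative and uniform. We assume that $\Omega$ is Lipschitz and piecewise $C^2$ in the sense of Section~\ref{s2}, which covers smooth domains and polyhedra with mixed boundary conditions. We write $K_t:=\{\dist(\cdot,K)<t\}$, and \emph{rigid motion} means an affine map with skew-symmetric gradient.

\begin{definition}\label{reg}
A pair $(w,K)$ is \emph{$\delta$-regular} if $K\subset\Rn\sm(\dod)_\delta$ is a compact subset of a finite union of smooth hypersurfaces, $w-u_0$ is smooth in $\Omega\sm K$, and
\[
|\nabla^k(w-u_0-a)|\le\delta^{-1}\ \text{ in }\Omega\sm K\quad(k=0,1,2),\qquad w-u_0=a=0\ \text{ in }\Omega\cap(\dod)_\delta,
\]
for some $a$ which coincides locally in $\Omega\sm K$ with one of finitely many rigid motions. We set
\[
\G^\delta(w,K):=\int_\Omega|e(w)|^2\dd x+\max\Big\{\hn(K),\ \sup_{0<t\le\delta}\frac{\Ln(K_t)}{2t}\Big\}.
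\]
\end{definition}

Such a $w$ belongs to $SBV\cap L^\infty$, and $\G(w)\le\G^\delta(w,K)$. In the next two theorems $\alpha>0$ depends only on $n$, $\mathbb C$ and the domain. The constants $C$ and $\delta_0$ depend also on $u_0$ and $\Lambda$.

\begin{theorem}\label{main}
Let $u\in GSBD^2(\Omega)$ with $\G(u)\le\Lambda$, and let $0<\delta<\delta_0$. Then there is a $\delta$-regular pair $(w,K)$ such that
\[
\G^\delta(w,K)\le\G(u)+C\delta^\alpha,\qquad \Ln(\{|w-u|>C\delta^\alpha\})\le C\delta^\alpha .
\]
\end{theorem}

A uniform estimate for the energy can only be one-sided, since corrugations of $J_u$ much finer than $\delta$ must be lost. Our main application is the following error estimate.

\begin{theorem}\label{rate}
Let $0<\varepsilon\le1$ and $0\le\eta\le\varepsilon$. Then
\begin{equation}\label{rate1}
\big|\inf\G_{\varepsilon,\eta}-\min\G\big|\le C\Big(\varepsilon+\frac\eta\varepsilon\Big)^\alpha .
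\end{equation}
If $\G_{\varepsilon,\eta}(u,v)\le\Lambda$, there is $w\in SBV\cap L^\infty$ with
\begin{equation}\label{rate2}
\G(w)\le\G_{\varepsilon,\eta}(u,v)+C\varepsilon^\alpha,\qquad\Ln(\{|w-u|>C\varepsilon^\alpha\})\le C\varepsilon^\alpha .
\end{equation}
Suppose that $\Omega$ is a polyhedron, and restrict $u-u_0$ and $v$ to be piecewise affine on a simplicial mesh of size $h$. Then \eqref{rate1} holds with $C(\varepsilon+\eta/\varepsilon+h/\varepsilon)^\alpha$ on the right, where $C$ depends also on the shape regularity of the mesh.
\end{theorem}

Thus every phase field minimiser is close in measure to a cracked state which minimises \eqref{G} up to a power of the parameters. Moreover, $\min\G$ is determined to accuracy $\theta$ by a finite element problem of size polynomial in $1/\theta$.

The proof also gives higher integrability. In the interior this was proved by De Philippis and Figalli \cite{DPF} for the Mumford--Shah functional, and in \cite{FLS} for \eqref{G} in the plane.

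\begin{corollary}\label{high}
There is $\gamma>0$ such that $e(u)\in L^{2+\gamma}(\Omega)$ for every minimiser $u$ of $\G$.
\end{corollary}

The exponents $\alpha$ and $\gamma$ are not explicit, since one step uses compactness, and we do not claim that they are optimal.

We now describe the proof. We measure the crack at scale $r$ by a quantity $F(r)$, which counts the segments of length at most $r$ across which $u$ jumps by more than about $\sqrt r$. It increases as $r$ decreases, and its derivative controls the segments which are broken twice. Where this derivative and the strain are small, $u$ is close to one rigid motion, or to two rigid motions separated by a hyperplane. The key point is that the resulting errors in the energy are \emph{linear} in the derivative. Gluing these models, and discarding the remaining cells, we obtain a competitor at each scale $r$. It saves a fixed fraction of the energy $Y(r)$ hidden below that scale, and it loses a large multiple of the variation of $Y$ across the neighbouring scales. Either the saving prevails at some scale, or $Y$ decays geometrically.

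The division into good and bad nodes, and the mollification of a corrected displacement, follow \cite{CC}. The quantity $F$ is a variant of the finite difference functionals of Gobbino \cite{Gob}, who used their monotonicity under subdivision, and of the slicing measure of \cite{DM}. Sets which meet most lines in half-lines were studied quantitatively by Cheeger, Kleiner and Naor \cite{CKN}. We use the calibration of nonlocal perimeters of Cabr\'e \cite{Cab} and Pagliari \cite{Pag}. The final iteration is hole filling \cite{Wid}, applied to a monotone quantity in the spirit of Armstrong and Smart \cite{AS}.

Section~\ref{s2} contains the monotonicity formula and two elementary inequalities, and Section~\ref{s3} the local structure of displacements with small defect. In Section~\ref{s4} we construct the competitor at a fixed scale. In Section~\ref{s5} we choose the scale and prove Theorem~\ref{main} and Corollary~\ref{high}. Theorem~\ref{rate} is proved in Section~\ref{s6}.

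\section{Notation and preliminaries}\label{s2}

Constants $c,C>0$ depend only on $n$, $\mathbb C$ and the domain, while $C_\Lambda$ may depend also on $u_0$ and $\Lambda$. We write $1_A$ for indicator functions and $s\wedge t:=\min\{s,t\}$. We fix a radial mollifier $\varrho\ge0$ supported in $B_1$, and set $\varrho_r:=r^{-n}\varrho(\cdot/r)$.

\medskip
\paragraph{\bf The domain.}
Let $\Omega$ and $\Omega_N$ be disjoint bounded Lipschitz open sets. The second one, possibly empty, is attached to $\Omega$ along the traction-free part of the boundary. We set
\[
\dod:=\partial\Omega\sm\overline{\Omega}_N,\qquad\Omega_D:=\Rn\sm(\overline\Omega\cup\overline\Omega_N),\qquad S:=\partial\Omega\cup\partial\Omega_N .
\]
We assume that there are a constant $C_\Omega$ and a compact set of edges $\Sigma\subset S$, with $\Ln(\Sigma_t)\le C_\Omega t^2$ for $t\le1$, having the following property. In the ball with centre $x\in S\sm\Sigma$ and radius $(1\wedge\dist(x,\Sigma))/C_\Omega$, the set $S$ is a graph with $C^2$ norm at most $C_\Omega$, which separates two of the sets $\Omega,\Omega_N,\Omega_D$.

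\medskip
\paragraph{\bf Bonds and triples.}
A \emph{bond} is a segment $[x,y]$ with $y=x+t\xi$, $t>0$, $|\xi|=1$. We give bonds the measure $\dd\sigma=\dd x\dd\xi\dd t$, where $\dd\xi$ is the uniform probability on the sphere. A \emph{triple} consists of two consecutive bonds $[x,x+s\xi]$ and $[x+s\xi,x+(s+t)\xi]$. We give triples the measure $\dd\sigma_3=\dd x\dd\xi\dd s\dd t$.

In a bounded region, the bonds with an endpoint in a set of volume $\theta$ have measure at most $C\theta$, and so do the triples with a bond in a set of measure $\theta$. Moreover $\dd x\dd y\le C\dd\sigma$. If triples are written as $(x,(1-t)x+ty,y)$, then $\dd x\dd y\dd t\le C\dd\sigma_3$. With $\kappa^{-1}:=\int|\xi_1|\dd\xi$, Crofton's formula for a rectifiable set $\Gamma$ reads
\begin{equation}\label{crofton}
\frac\kappa t\iint\#(\Gamma\cap[x,x+t\xi])\dd x\dd\xi=\kappa\int_\Gamma\int|\xi\cdot\nu_\Gamma|\dd\xi\dd\hn=\hn(\Gamma).
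\end{equation}

Let $u\colon\Rn\to\Rn$ be Borel and let $f\in L^2$ take values in the symmetric matrices. We define
\[
I(x,y):=\int_{[x,y]}f\xi\cdot\xi\dd\mathcal H^1,\qquad j(x,y):=(u(y)-u(x))\cdot\xi-I(x,y).
\]
The function $j$ is symmetric, and it is additive along almost every line. Let $\psi(s):=1-(1+|s|)^{-1/2}$. For open $O$ and $t,\lambda>0$ we set
\[
\Phi(t,\lambda;O):=\frac\kappa t\iint1_{\{[x,x+t\xi]\subset O\}}\,\psi\Big(\frac{j(x,x+t\xi)}\lambda\Big)\dd x\dd\xi .
\]
The next definition covers both sharp and diffuse cracks.

\begin{definition}
Let $\mu$ be a finite positive measure. We call $(u,f,\mu)$ \emph{$\rho$-admissible} if $u$ and $f$ vanish outside $\Omega$, and $\Phi(t,\lambda;O)\le\mu(O)$ for all $t,\lambda\ge\rho$ and all open $O\subset\Rn\sm\overline\Omega_N$.
\end{definition}

We always treat the free boundary as an additional crack. Given $\rho$-admissible data, choose a vector $\bar c$ so large that
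\begin{equation}\label{barc}
\Ln(\{x\notin\Omega_N:|u(x)-\bar c|\le1\})\le\rho^{n+1},
\end{equation}
and redefine $u:=\bar c$ in $\Omega_N$. Since $\psi\le1$, \eqref{crofton} gives
\begin{equation}\label{H}
\Phi(t,\lambda;O)\le\bar\mu(O)\quad\text{for all open }O\text{ and }t,\lambda\ge\rho,\qquad\bar\mu:=\mu+\hn\mres\partial\Omega_N .
\end{equation}

\medskip
\paragraph{\bf A monotonicity formula.}
We define
\[
F(r):=6\int_0^1\Phi(rt,\sqrt r;\Rn)\,t(1-t)\dd t,\qquad\Delta(r):=-rF'(r).
\]

\begin{lemma}\label{mono}
The function $F$ is locally Lipschitz and nonincreasing. For almost every $r$, with $\lambda=\sqrt r$,
\begin{align*}
\Delta(r)={}&\frac{6\kappa}{r^3}\int_{\{s+t<r\}}\Big(\psi\big(\tfrac{j_1}\lambda\big)+\psi\big(\tfrac{j_2}\lambda\big)-\psi\big(\tfrac{j_1+j_2}\lambda\big)\Big)\dd\sigma_3\\
&+\frac{3\kappa}{r^3}\int_{\{t<r\}}(r-t)\,\tfrac{|j|}\lambda\,\psi'\big(\tfrac{|j|}\lambda\big)\dd\sigma,
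\end{align*}
where $j_1,j_2$ are the values of $j$ on the two bonds of a triple.
\end{lemma}

\begin{proof}
Let $P(t,\lambda):=t\,\Phi(t,\lambda;\Rn)$. Both $P$ and $\lambda\partial_\lambda P$ are bounded for bounded $t$, and $F(r)=6r^{-3}\int_0^rP(t,\sqrt r)(r-t)\dd t$. The dependence on $\lambda$ produces the second term. For fixed $\lambda$,
\[
-r\frac{\dd}{\dd r}\Big(r^{-3}\!\int_0^r\!P(t)(r-t)\dd t\Big)=r^{-3}\!\int_0^r\!P(t)(2r-3t)\dd t=r^{-3}\!\!\iint\limits_{s+t<r}\!\!\big(P(s)+P(t)-P(s+t)\big)\dd s\dd t .
\]
By the additivity of $j$ this produces the first term. It is nonnegative because $\psi$ is subadditive.
\end{proof}

By the strict concavity of $\psi$ on $[0,\infty)$, the first integrand is bounded below when $|j_1|/\lambda$ and $|j_2|/\lambda$ are. Also $s\psi'(s)\ge c\,(s\wedge s^{-1/2})$.

\medskip
\paragraph{\bf Two inequalities on simplices.}
The first one is a variant of the argument behind the Korn--Poincar\'e inequality of \cite{CCF}.

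\begin{lemma}\label{KP}
Let $A\subset B_R$ with $\Ln(A)\ge c_0$. For every measurable $u$ there is a rigid motion $a$ such that
\[
\int_A|u-a|\wedge1\dd x\le C(R,c_0)\iint_{A\times A}|(u(y)-u(x))\cdot\xi|\wedge1\dd x\dd y .
\]
\end{lemma}

\begin{proof}
Let $g(x,y)$ be the integrand on the right and $\Xi$ the double integral, which we may assume small. Thin slabs have small volume, so a fixed proportion of the points $(z_0,\dots,z_n)\in A^{n+1}$ span a simplex of volume at least $c$. Choose one with $\sum g(z_k,z_l)+\sum\int_Ag(x,z_k)\dd x\le C\Xi<1$. By polarisation, the affine interpolant of $u$ at these points has symmetric gradient at most $C\Xi$. Hence $|u(z_k)-a(z_k)|\le C\Xi$ for some rigid motion $a$. Finally,
\[
|u(x)-a(x)|\le C\sum_k|(u(x)-a(x))\cdot(x-z_k)|\le C\sum_k|(u(x)-u(z_k))\cdot(x-z_k)|+C\Xi .
\]
We truncate and integrate over $A$.
\end{proof}

The second one is an inequality of Whitney type. Here $B'_R$ is a ball in $\R^{n-1}$.

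\begin{lemma}\label{whit}
There is $R'=R'(n)>200$ such that for every $g\in L^1(B'_{R'})$ some affine $\ell$ satisfies
\[
\int_{B'_{200}}|g-\ell|\le C\int_0^1\!\iint_{B'_{R'}\times B'_{R'}}\big|(1-t)g(x)+tg(y)-g((1-t)x+ty)\big|\dd x\dd y\dd t .
\]
\end{lemma}

\begin{proof}
Let $z_0,\dots,z_{n-1}$ be independent and uniform in unit balls about the vertices of a regular simplex containing $B'_{400}$, and let $\ell$ interpolate $g$ at these points. Set $p_0=z_0$ and $p_k=(1-t_k)p_{k-1}+t_kz_k$, with $t_k$ independent and uniform in $(0,1)$. Then $|g-\ell|(p_{n-1})$ is at most the sum of the integrands at the points $(p_{k-1},z_k,t_k)$. Each of these points has a bounded density, because one of the weights defining $p_{k-1}$ is at least $1/n$. Given the $z_k$, the point $p_{n-1}$ is the image of $(t_k)$ under a Lipschitz map onto the simplex, so its law is at least $c\mathcal L^{n-1}$ on $B'_{200}$. We conclude by taking expectations.
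\end{proof}

\section{Displacements with small defect}\label{s3}

Fix $L:=R'+200$ and $p:=\frac{2n+1}{n+1}<2$. In this section all bonds and triples lie in $B:=B_L$, and $\|a\|:=\sup_B|a|$. A bond is \emph{broken} if $|j|\ge1$. The \emph{defect} of $(u,f)$ in $B$ is $\zeta:=D+E$, where
\[
D:=\sigma_3\big(\{|j_1|\wedge|j_2|\ge\tfrac12\}\big)+\int|j|\wedge|j|^{-1/2}\dd\sigma,\qquad E:=\|f\|_{L^p(B)}^2 .
\]
We bound $|I|$ by the integral of $|f|$ on the whole chord and apply Young's convolution inequality. This gives
\begin{equation}\label{I}
\int I^2\dd\sigma\le C\iint_{B\times B}\frac{|f(x)||f(y)|}{|x-y|^{n-1}}\dd x\dd y\le CE .
\end{equation}
For an affine map $a$ and $t>0$ we have
\begin{equation}\label{sub}
\Ln(\{|a|\le t\}\cap B)+\sigma(\{|a(x)\cdot\xi|\le t\})\le C(t/\|a\|)^{1/2}.
\end{equation}
Indeed, the first term is at most $Ct/\|a\|$, and the second is at most $C\int_B(t/|a|)^{1/2}\dd x$. In particular, $\|a\|\le C\int_A|a|\wedge1$ whenever $\Ln(A)\ge c$ and this integral is small.

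A \emph{model} consists of two rigid motions $a^\pm$ and a function $s$, and it defines $\bar u:=a^\pm$ on $\{\pm s>0\}$. It is \emph{intact} if $s\equiv+\infty$ and $a^-=a^+$. It is \emph{cracked} if $s$ is affine with $|\nabla s|=1$.

\begin{proposition}\label{local}
There are $\tau,C_0>0$ such that, if $\zeta\le\tau$, some intact or cracked model satisfies
\begin{subequations}
\begin{gather}
\int_{B_{100}}|u-\bar u|\wedge1\dd x\le C\zeta^{1/2},\label{La}\\
\Ln\Big(B_{100}\cap\big(\{|u-a^+|\wedge|u-a^-|>C_0\}\cup\{|u-\bar u|>C_0,\ |s|\ge\tfrac12\}\big)\Big)\le C\zeta .\label{Lb}
\end{gather}
If the model is cracked, then also
\begin{equation}\label{Lc}
\|a^+-a^-\|^{-1/2}\le C\zeta,\qquad\sigma(\{\text{broken bonds of length}\ge1\})\ge c .
\end{equation}
\end{subequations}
\end{proposition}

\begin{proof}
\textbf{A first model, by compactness.} Let $\theta>0$. We claim that, for small $\tau$, there are a half-space $H_0$, possibly containing $B$, and rigid motions $a_0^\pm$ with
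\begin{equation}\label{first}
\|a_0^+-a_0^-\|\ge1/\theta,\qquad\int_B|u-\bar u_0|\wedge1\dd x\le\theta .
\end{equation}
Here $\bar u_0=a_0^+$ in $H_0$ and $\bar u_0=a_0^-$ outside. It suffices to prove this along a subsequence of any sequence $(u_k,f_k)$ with $\zeta_k\to0$. Let $b_k(x,y)$ be the indicator of the broken bonds. By \eqref{I} and the definition of $D$,
\begin{equation}\label{bk}
|(u_k(y)-u_k(x))\cdot\xi|\wedge1-b_k(x,y)\to0\quad\text{in }L^1(B\times B).
\end{equation}

We first show that few short bonds are broken. Fix a line and $t>0$. Let $T$ be the measure of the triples on this line with $|j_1|\wedge|j_2|\ge\frac12$, and let $Z$ be the set of coordinates $x$ for which $[x,x+t]$ is broken. Take $x,x'\in Z$ with $x'>x+2t$, and $m\in(x+t,x')$. By additivity, $|j|\ge\frac12$ on one of $[x,m]$, $[x+t,m]$, and on one of $[m,x']$, $[m,x'+t]$. Hence $\frac t2(|Z|^2-4t|Z|)\le4T$, and so $|Z|\le8t+4(T/t)^{1/2}$. Integrating over lines and lengths, we get for each $h>0$
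\[
\limsup_k\iint_{\{|x-y|<\sqrt n\,h\}}b_k\dd x\dd y\le Ch^{n+1}.
\]

We apply Lemma~\ref{KP}, rescaled, in the cubes $Q\subset B$ of a grid of side $h$. By \eqref{bk} we obtain rigid motions $a_{k,Q}$ with $|u_k-a_{k,Q}|\le\frac12$ in $Q$, outside a set of total volume at most $Ch+o(1)$. Along a subsequence, each difference $a_{k,Q}-a_{k,Q'}$ is either bounded or divergent, and boundedness is an equivalence relation among the cubes. Away from the exceptional set, $j_k$ is bounded in measure on $Q\times Q'$ in the first case, and it diverges in measure in the second, by \eqref{sub}. As $D_k\to0$, there $b_k$ tends to $0$ or to $1$ respectively. So $b_k$ is eventually within $Ch$ in $L^1$ of the indicator of the pairs lying in different classes of a fixed partition.

We let $h\to0$ and use a diagonal argument. Then $b_k\to b$ in $L^1$, where $b\in\{0,1\}$, the relation $b=0$ is symmetric and almost everywhere transitive, and
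\begin{equation}\label{triple}
b(x,m)\,b(m,y)=0\quad\text{for almost every triple }(x,m,y).
\end{equation}
By \eqref{triple}, the class $A:=\{y:b(x_0,y)=0\}$ of almost every $x_0$ has positive measure. We have $b=0$ a.e.\ on $A\times A$ and $b=1$ a.e.\ on $A\times(B\sm A)$. By \eqref{triple} again, both $A$ and $B\sm A$ contain $(1-t)x+ty$ for almost all of their points $x,y$ and almost all $t$. A set $A$ with this property is convex up to a null set: the open set $\{1_{(1-t)A}*1_{tA}>0\}$ is essentially contained in $A$, and it contains $(1-t)x+ty$ for all density points $x,y$. Therefore $A=B\cap H_0$ for a half-space $H_0$.

If $B\sm A$ is not null, it contains a second class $A'$ of the same form. By \eqref{triple} the set $A\cup A'$ is convex, which forces $A'=B\sm A$. By \eqref{bk} and Lemma~\ref{KP}, on each class $u_k-a_k^\pm\to0$ in measure for suitable rigid motions. If there are two classes, then $\|a_k^+-a_k^-\|\to\infty$, since $b=1$ between them. If there is one, we choose $a_k^-$ arbitrarily far from $a_k^+$. This proves \eqref{first}.

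\smallskip
\textbf{Points which disagree with their surroundings.} Let $Z_0:=\{|u-\bar u_0|>1\}$, which has volume at most $\theta$, and let $C_0'$ be large. Suppose that $x\in B_{L-1}$ satisfies $|u(x)-a(x)|>C_0'$ for each $a\in\{a_0^+,a_0^-\}$ used by $\bar u_0$ in $B_{1/4}(x)$. If $y\in B_{1/4}(x)\sm Z_0$, then
\[
|(u(y)-u(x))\cdot\xi|\ge|(u(x)-a(x))\cdot\xi|-1
\]
for one of these $a$. This is at least $3$ outside a set of directions of measure $C/C_0'$.

Fix $C_0'$ large and take $\theta$ small. Then $x$ is the middle point of a set of triples of measure at least $c$, with bond lengths in $(\frac18,\frac14)$, in which both bonds satisfy this lower bound. In such a triple either both bonds are broken, or one has $|I|>1$. By \eqref{I}, the set of these points $x$ has volume at most $C\zeta$. Setting $A^\pm:=\{x\in B:|u-a_0^\pm|\le C_0'\}$, we have proved:
\begin{equation}\label{clusters}
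\begin{gathered}
\text{outside a set of volume }C\zeta,\text{ every }x\in B_{L-1}\text{ lies in }A^+\cup A^-,\\
\text{and }|u(x)-\bar u_0(x)|\le C_0'\text{ if }\dist(x,\partial H_0)>\tfrac14 .
\end{gathered}
\end{equation}

\smallskip
\textbf{The rigid motions.} A bond with both endpoints in $A^+$ has either $|I|>1$ or $|j|\le2C_0'+1$. In both cases
\[
|(u(y)-u(x))\cdot\xi|\wedge1\le C\,(|j|\wedge|j|^{-1/2})+|I| .
\]
If $A^+$ has volume at least $c$, Lemma~\ref{KP} therefore gives $a^+$ with
\begin{equation}\label{apm}
\int_{A^+}|u-a^+|\wedge1\dd x\le C\zeta^{1/2}.
\end{equation}
The same holds for $A^-$. If $\partial H_0$ misses $B_{101}$, we label the side containing this ball by $+$. Then $\|a^+-a_0^+\|\le1$ by \eqref{first}, and the intact model satisfies \eqref{La} and \eqref{Lb} with $C_0:=C_0'+1$.

From now on $\partial H_0$ meets $B_{101}$. Then $\|a^\pm-a_0^\pm\|\le1$. Let $a:=a_0^--a_0^+$. On a bond from $A^+$ to $A^-$ with $|I|\le1$ we have
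\begin{equation}\label{cross}
\big|j-a(x)\cdot\xi\big|\le2C_0'+1 .
\end{equation}
Consider the bonds joining two well separated unit balls on opposite sides of $\partial H_0$. By \eqref{first}, \eqref{I} and \eqref{sub}, most of them satisfy $1\le|j|\le C\|a\|$. Hence $D\ge c\|a\|^{-1/2}$, and \eqref{Lc} follows. Using \eqref{sub} and \eqref{cross} once more, we see that
\begin{equation}\label{allbroken}
\text{the unbroken bonds from }A^+\text{ to }A^-\text{ have measure at most }C\zeta .
\end{equation}

\smallskip
\textbf{The hyperplane.} Choose coordinates with $H_0=\{x_n<0\}$ and with origin at the point of $\partial H_0$ nearest to the centre of $B$. Let $A$ coincide with $A^+$ in $\{|x_n|\le\frac14\}$ and with $H_0$ elsewhere. By \eqref{clusters}, up to volume $C\zeta$ in $B_{L-1}$, the set $A$ lies in $A^+$ and its complement lies in $A^-$. Call a triple \emph{alternating} if each of its two bonds joins $A$ to its complement. By \eqref{allbroken}, the alternating triples in $B_{L-1}$ have measure at most $C\zeta$.

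Choose a direction within $\frac1{100}$ of $e_n$ for which the alternating triples in this direction have measure at most $C\zeta$. After a shear fixing $\partial H_0$, we may assume that this direction is vertical. For $x'\in B'_{R'}$ let $A_{x'}\subset(-2,2)$ be the vertical section of $A$, and set
\[
g(x'):=|A_{x'}|-2\in[-\tfrac14,\tfrac14],\qquad m(x'):=|A_{x'}\triangle(-2,g(x'))| .
\]
A point of $(-2,-1)$, a point of $(-2,g)\sm A_{x'}$ and a point of $A_{x'}\sm(-2,g)$ form an alternating triple. The last two sets have length $m/2$ each, so $\int m^2\dd x'\le C\zeta$.

Now let $p'=(1-t)x'+ty'$ and $d:=(1-t)g(x')+tg(y')-g(p')$, and suppose that $d>0$. Take $x_n\in(g(x')-\frac d2,g(x'))$ and $y_n\in(g(y')-\frac d2,g(y'))$. The endpoints of the triple $(x,(1-t)x+ty,y)$ lie below the graph of $g$, and its middle point lies above. Since $\max\{t,1-t\}\ge\frac12$, this triple is alternating except for a set of $(x_n,y_n)$ of area at most $d\,(m(x')+m(y')+m(p'))$. The case $d<0$ is symmetric. If $T(x',y',t)$ is the area of the pairs $(x_n,y_n)$ giving an alternating triple, we obtain
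\[
d^2\le C\big(T(x',y',t)+m(x')^2+m(y')^2+m(p')^2\big).
\]
Hence $\iiint d^2\dd x'\dd y'\dd t\le C\zeta$. By Lemma~\ref{whit}, $\int_{B'_{200}}|g-\ell|\le C\zeta^{1/2}$ for some affine $\ell$. Thus the half-space $H=\{x_n<\ell\}$ satisfies
\[
\Ln((A\triangle H)\cap B_{100})\le C\zeta^{1/2}.
\]
By \eqref{first} and \eqref{sub}, $\int|g|$ is small with $\theta$. So $\partial H$ is as close to $\partial H_0$ in $B_{100}$ as we wish. Let $s$ be the signed distance from $\partial H$ in the original coordinates, positive in $H$. Then \eqref{La} follows from \eqref{apm}, and \eqref{Lb} follows from \eqref{clusters}.
\end{proof}

\section{An approximation at a fixed scale with a bad constant}\label{s4}

Let $(u,f,\mu)$ be $\rho$-admissible, with $\rho$ small and $u$ extended as in \eqref{barc}. We set
\[
\nu:=|f|^2\Ln+\bar\mu+\hn\mres S,\qquad\rho^{1/4}\le r\le\rho^{1/8}.
\]
By \emph{rescaled variables} we mean $r^{-1/2}u(r\,\cdot)$ and $r^{1/2}f(r\,\cdot)$. In these variables energies and measures are divided by $r^{n-1}$.

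The \emph{nodes} are the points $z\in n^{-1/2}\mathbb Z^n$ in rescaled variables, so that every point is within $\frac12$ of a node. Let $D_z,E_z,\zeta_z$ be the quantities of Section~\ref{s3} in $B_L(z)$, and set
\[
\nu_z:=\nu(B_{2L}(z)),\qquad q_z:=1\wedge\big(D_z+E_z\nu_z^{1/2}\big).
\]
We have $E_z\le C\nu_z$. By Lemma~\ref{mono} and the observation after it,
\begin{equation}\label{sumD}
r^{n-1}\sum_zD_z\le C\Delta(4Lr)
\end{equation}
for almost every $r$. We consider only such $r$.

\begin{proposition}\label{rough}
There are $w$, $K$ and a number $\mathcal A$ such that $(u_0+w,K)$ is $\rho^n$-regular and
\begin{subequations}
\begin{gather}
\hn(K)\le\mathcal A,\qquad\Ln(K_t)\le2t\,(1+Ct/r)\,\mathcal A\quad\text{for }t\le r,\label{Ra}\\
\int_\Omega|e(w)|^2+\mathcal A+\hn(\partial\Omega_N)\le\int|f*\varrho_r|^2\wedge\frac Cr+F(r)+Cr^{n-1}\sum_zq_z+Cr,\label{Rb}\\
\frac{\|e(w)-f*\varrho_r\|_{L^1(\Omega)}}{\sqrt r}+\frac{\Ln(\Omega\cap\{|w-u|>C\sqrt r\})}r\le C\big(\nu(\Rn)+\Delta(4Lr)\big).\label{Rc}
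\end{gather}
\end{subequations}
\end{proposition}

\begin{proof}
We work in rescaled variables, and we decrease $\tau$ whenever convenient. Let $\mathcal Q:=\sum_zq_z+r^{2-n}$.

\smallskip
\textbf{Good and bad nodes.} A node is \emph{bad} if $\zeta_z>\tau$ or $\dist(z,\Sigma)\le4LC_\Omega$, and \emph{good} otherwise. Let $W$ be the union of the closed balls of radius $12$ about the bad nodes. A node is a \emph{boundary node} if $\dist(z,S)\le30$.

For good $z$ let $(s_z,a_z^\pm)$ be the model of Proposition~\ref{local}. Set $\beta_z:=\zeta_z^{1/2}+r$ for boundary nodes and $\beta_z:=\zeta_z^{1/2}$ for the others. Call a node \emph{special} if it is within distance $60$ of a bad node, of a boundary node, or of a node with a cracked model. In the last two cases $\nu_z\ge c$, by the definition of $\nu$ and by \eqref{Lc} and \eqref{H}. Moreover $\zeta_z>\tau$ implies $q_z\ge c$, and there are at most $Cr^{2-n}$ nodes near $\Sigma$. Therefore
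\begin{equation}\label{count}
\#\{\text{bad}\}+\sum_{z\text{ good, special}}\beta_z^2\le C\mathcal Q,\qquad\#\{\text{special}\}\le C\big(\mathcal Q+\nu(\Rn)\big).
\end{equation}

Let $z,z'$ be good with $|z-z'|\le20$. By \eqref{La},
\[
\int_{B_{80}(z)}|\bar u_z-\bar u_{z'}|\wedge1\le C(\beta_z+\beta_{z'}).
\]
So, if a side of one model and a side of the other share a volume $c$ in $B_{80}(z)$, their rigid motions differ by at most $C(\beta_z+\beta_{z'})$.

Suppose in addition that $|s_z(z)|\le60$. Then each of $a_z^\pm$ is close to one of $a_{z'}^\pm$, and by \eqref{Lc} they are not close to the same one. By \eqref{sub} and \eqref{Lc}, the corresponding half-spaces differ in $B_{80}(z)$ by a volume at most $C(\beta_z+\beta_{z'})$. Thus the model of $z'$ is cracked and, after changing its orientation if necessary,
\begin{equation}\label{match}
\|s_z-s_{z'}\|_{C^2(B_{80}(z))}+\|a_z^\pm-a_{z'}^\pm\|_{C^2(B_{80}(z))}\le C(\beta_z+\beta_{z'}).
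\end{equation}
We then say that the orientations are \emph{matched}.

\smallskip
\textbf{The models at the boundary.} Let $z$ be a good boundary node. In $B_{100}(z)$ the set $S$ is $Cr$-close to a hyperplane in $C^2$. There are two cases.

Suppose that one side of $S$ is $\Omega_N$. By \eqref{La}, one of the rigid motions, say $a_z^-$, is within $C\beta_z$ of the constant value of $u$ there. By \eqref{barc}, \eqref{La} and \eqref{Lc}, the model is cracked, and $\{s_z<0\}$ differs from $\Omega_N$ in $B_{100}(z)$ by a volume at most $C\beta_z$. We replace $s_z$ by the signed distance from $\partial\Omega_N$.

Otherwise $S$ separates $\Omega$ from $\Omega_D$, where $u=0$. One of the rigid motions, say $a_z^+$, is within $C\beta_z$ of $0$, and we replace it by $0$. If the model is cracked, take a half-space $P$ with $P\cap B_{100}(z)\subset\Omega_D$ and with $\partial P$ within $Cr$ of $S$ in this ball. Then $P\cap\{s_z<0\}$ has volume at most $C\beta_z$ in $B_{100}(z)$. If $s_z=-t<0$ at a point of $P\cap B_3(z)$, this volume is at least $c\,(t\wedge1)$. So, after adding $C\beta_z$ to $s_z$, we have $s_z>0$ on $B_1(z)\cap(\dod)_r$.

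All these changes have size at most $C\beta_z$ in $C^2$. Hence \eqref{La}, \eqref{Lb} and \eqref{match} persist, with $\beta_z$ in place of $\zeta^{1/2}$, with $C_1:=C_0+1$ in place of $C_0$, and with $|s|\ge1$ in \eqref{Lb}.

\smallskip
\textbf{The approximating function.} Let $\varphi_z\in C_c^\infty(B_1(z))$ be a partition of unity made of translates of one nonnegative function. The nodes in $B_1(x)$ are \emph{active} at $x$. Suppose that they are all good. If one of them has $|s_z(x)|\le30$, we match their orientations and set
\[
s:=\sum_z\varphi_zs_z,\qquad w^\pm:=\sum_z\varphi_za_z^\pm,\qquad w_1:=w^\pm\ \text{ where }\pm s>0 .
\]
Otherwise we set $w_1:=\sum_z\varphi_z\bar u_z$. The function $s$ is defined only up to sign, but $w_1$ and $\Gamma:=\{s=0\}$ are well defined. The two formulas for $w_1$ agree where the matched $s_z$ have the same sign.

Call $x_0$ \emph{regular} if all nodes in $B_{10}(x_0)$ are good. Let $z_0$ be a nearest node, and let $\bar\beta(x_0)$ be the sum of $\beta_z$ over the good nodes in $B_{12}(x_0)$. The comparison of models gives the following alternative in $B_9(x_0)$.
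\begin{itemize}
\item[(A)] If $|s_{z_0}(x_0)|>40$, then $w_1$ is smooth, and it is within $C\bar\beta(x_0)$ of the rigid motion $\bar u_{z_0}$ in $C^2$.
\item[(B)] Otherwise $w_1=w^\pm$ on $\{\pm s>0\}$. The functions $s,w^\pm$ are within $C\bar\beta(x_0)$ of $s_{z_0},a_{z_0}^\pm$ in $C^2$, and $\nabla s$ is within $C\bar\beta(x_0)$ of a constant unit vector.
\end{itemize}

Next we restore the strain away from the crack. Let $Z:=\{|u-w_1|>C_1+1\}$, and let $\tilde u:=u$ outside $Z$ and $\tilde u:=w_1$ in $Z$. Call a node $z$ \emph{clear} if it is not a boundary node, all nodes in $B_{20}(z)$ are good, and $|s_z(z)|>10$. Let $\chi$ be the sum of $\varphi_z$ over the clear nodes. We define
\[
w:=(1-\chi)\,w_1+\chi\,(\tilde u*\varrho)\ \text{ outside }W,\qquad w:=0\ \text{ in }W .
\]
By the choice of the boundary models, $w=0$ in $(\dod)_r$, and $\Gamma\sm W$ does not meet this set. Outside $W$, the set $\Gamma$ coincides with $\partial\Omega_N$ within distance $29$ of $\partial\Omega_N$. Hence $\Gamma':=\Gamma\sm(W\cup\partial\Omega_N)$ is a smooth hypersurface with bounded curvature, and its relative boundary lies in $\partial W$. We set
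\[
K:=(\Gamma'\cup\partial W)\sm(\dod)_r,\qquad\mathcal A:=\hn(\Gamma')+C\#\{\text{bad}\}.
\]
Then $w$ is smooth in $\Omega\sm K$. A point of $K_t$ lies either within distance $t$ of $\partial W$, or on a normal segment of half-length $t$ centred on $\Gamma'$. This gives \eqref{Ra}.

\smallskip
\textbf{The elastic energy.} Let $z$ be clear, and let $a$ be the rigid motion which equals $\bar u_z$ in $B_5(z)$. By \eqref{La} and \eqref{Lb}, in this ball
\[
|\tilde u-a|\le C,\qquad\int|\tilde u-a|\le C\bar\beta(z),\qquad\Ln(Z)\le C\zeta_z .
\]
Since $a*\varrho=a$, we get $\|w-a\|_{C^2(B_1(z))}\le C\bar\beta(z)$. The set $\{\chi<1\}\sm W$ involves only special nodes. So (A), (B) and \eqref{count} give
\begin{equation}\label{el1}
\int_{\{\chi<1\}}|e(w)|^2\le C\mathcal Q .
\end{equation}

Now let $\chi(x)=1$. Then $e(w)(x)=e(\tilde u*\varrho)(x)$, and some clear $z$ is active at $x$. Let $\tilde\jmath$ be defined as $j$, with $\tilde u$ in place of $u$. On a line $y_0+t\xi$ with $y_0-x\perp\xi$, set
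\[
\pi(t):=\varrho(x-y_0-t\xi),\qquad g(t):=\tilde u(y_0+t\xi)\cdot\xi-\int_0^tf(y_0+t'\xi)\xi\cdot\xi\dd t' .
\]
This line contributes $-\int\pi'(t)(g(t)-g(t'))\dd t$ to $(e(\tilde u*\varrho)-f*\varrho)(x)\,\xi\cdot\xi$, for every $t'$. We average over $t'\in(-1,1)$ and integrate in $y_0$ and $\xi$. We obtain
\[
|e(w)-f*\varrho|(x)\le C\int_{\text{bonds in }B_3(z)}|\tilde\jmath|\dd\sigma .
\]
On the bonds with $|I|>1$ we have $|\tilde\jmath|\le CI^2$. On the others $|\tilde\jmath|\le C$, and $\tilde\jmath=j$ unless an endpoint lies in $Z$. By \eqref{I} and the definition of $D_z$ we conclude that
\begin{equation}\label{el2}
|e(w)-f*\varrho|(x)\le C\zeta_z .
\end{equation}
Also $|f*\varrho|^2(x)\le CE_z\le C$, and $E_z^{1/2}\zeta_z+\zeta_z^2\le Cq_z$. Together with \eqref{el1}, this yields
\begin{equation}\label{el3}
\int_\Omega|e(w)|^2\le\int|f*\varrho|^2\wedge C+C\mathcal Q .
\end{equation}

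\smallskip
\textbf{The surface energy.} Let $\dd\sigma':=6\kappa(1-t)_+\dd\sigma$, so that $F(r)$ becomes $\int\psi(j)\dd\sigma'$ in rescaled variables. Let $b$ be the indicator of the broken bonds. Since $b\le\psi(j)+C(|j|\wedge|j|^{-1/2})$, we have
\begin{equation}\label{su1}
\int b\dd\sigma'\le\int\psi(j)\dd\sigma'+C\mathcal Q .
\end{equation}
Here the bonds near a bad node are counted by \eqref{count}, and the others by $\sum_{z\text{ good}}D_z\le C\mathcal Q$.

Let $V$ be the set of regular points at which $s$ is defined and $|s|<2$. For $|x-y|<1$ we set
\[
\tilde b(x,y):=1_{\{x,y\in V,\ s(x)s(y)<0\}},\qquad\theta(x,y):=1_{Z\cap V}(x)\,\sgn s(x)\,\sgn(s(y)-s(x)).
\]
These do not depend on the local choice of the sign of $s$. We claim that
\begin{equation}\label{su2}
\tilde b(x,y)+\theta(x,y)+\theta(y,x)\le b(x,y)
\end{equation}
outside a set of bonds of measure $C\mathcal Q$.

The left side vanishes unless an endpoint, say $x$, lies in $V$. By \eqref{count} we may assume that $x\notin W$, so that all points of $B_1(x)$ are regular. Let $z_0$ be a node nearest to $x$, and set $\omega:=(1-2\cdot1_{Z\cap V})\sgn s$. The left side of \eqref{su2} equals
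\[
\tfrac12\big(\omega(y)-\omega(x)\big)\sgn(s(y)-s(x))\le1_{\{\omega(x)\ne\omega(y)\}}.
\]
At the regular points of $B_2(z_0)$ we have $|u-a_{z_0}^{\omega}|\le C$, outside a set of volume $C\beta_{z_0}^2$. Indeed, outside $Z$ this follows from (B). In $Z$ we have $|u-a_{z_0}^{\sgn s}|>C_1$. So by \eqref{Lb}, up to volume $C\beta_{z_0}^2$, the points of $Z$ lie in $V$ and satisfy $|u-a_{z_0}^{-\sgn s}|\le C_1$.

As in \eqref{allbroken}, it follows that the unbroken bonds near $z_0$ with $\omega(x)\ne\omega(y)$ have measure at most $C\beta_{z_0}^2$. Summing with \eqref{count} proves the claim.

By (B), for $x\in V$ the sign of $s(x+t\xi)-s(x)$ is odd in $\xi$, outside a set of directions of measure $C\bar\beta(x)$. By (B) and \eqref{La}, $\Ln(Z\cap B_1(x))\le C\bar\beta(x)$. The product of these two bounds is summable by \eqref{count}, and so
\begin{equation}\label{su3}
\Big|\int\theta\dd\sigma'\Big|\le C\mathcal Q .
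\end{equation}

Finally, let $x_0\in\Gamma\sm W$, and consider a bond of length less than $1$ through $x_0$ with $|\xi\cdot\nu_\Gamma(x_0)|>C\bar\beta(x_0)$. By (B), $s$ is strictly monotone along it. So the bond meets $\Gamma$ only once, and $\tilde b=1$. The remaining directions contribute at most $C\bar\beta(x_0)^2$ to the inner integral in \eqref{crofton}. Hence $\hn(\Gamma\sm W)\le\int\tilde b\dd\sigma'+C\mathcal Q$.

We combine this with \eqref{su1}--\eqref{su3} and with $\hn(\partial\Omega_N\cap W)\le C\#\{\text{bad}\}$, to get
\[
\mathcal A+\hn(\partial\Omega_N)\le\int\psi(j)\dd\sigma'+C\mathcal Q .
\]
Adding \eqref{el3} and scaling back gives \eqref{Rb}.

\smallskip
\textbf{Proof of \eqref{Rc}.} The set $\{\chi<1\}$ contains $W$ and has volume at most $C\#\{\text{special}\}$. On this set $|e(w)|\le C$ and $|f*\varrho|\le1+|f|^2*\varrho$. On $\{\chi=1\}$ we use \eqref{el2}, and we note that there $|w-u|\le C$ outside $Z$. Since $\zeta_z+q_z\le C(D_z+\nu_z)$, the estimate follows from \eqref{count} and \eqref{sumD}.

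\smallskip
\textbf{Regularity.} Consider the nonempty sets $B_1(z)\sm W$ with $B_1(z)\cap\Omega\neq\emptyset$, and split each of them into its two sides in case (B). We obtain at most $Cr^{-n}$ open pieces. On each of them $w$ is within $C$ of a rigid motion in $C^2$. Join two pieces if they intersect. The rigid motions of joined pieces then differ by at most $C$, in value and in gradient, at a common point.

On each connected component of this graph, let $a$ be one of its rigid motions. We take instead $a=0$ if the component meets $(\dod)_r$, and we set $a=0$ in $W$. Following paths in the graph and scaling back, we get $|\nabla^k(w-a)|\le Cr^{-n-1}\le\rho^{-n}$ for $k\le2$. The neighbourhood of $\dod$ in which $w=a=0$ has width $r^2\ge\rho^n$. Thus $(u_0+w,K)$ is $\rho^n$-regular.
\end{proof}

\section{Proof of the main result}\label{s5}

We now remove the bad constant in \eqref{Rb} by choosing the scale.

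\begin{theorem}\label{abstract}
There is $\alpha>0$, depending only on $n$, $\mathbb C$ and the domain, with the following property. Let $(u,f,\mu)$ be $\rho$-admissible, with
\[
\mathcal E:=\int_\Omega|f+e(u_0)|^2\dd x+\mu(\Rn)\le\Lambda
\]
and $\rho\le1/C_\Lambda$. Then there is a $\rho^n$-regular pair $(u_0+w,K)$ with
\[
\G^{\rho^n}(u_0+w,K)\le\mathcal E+C_\Lambda\rho^\alpha,\qquad\Ln(\Omega\cap\{|w-u|>C_\Lambda\rho^\alpha\})\le C_\Lambda\rho^\alpha .
\]
\end{theorem}

\begin{proof}
\textbf{The energy below scale $r$.} Let $\rho^{1/4}\le r\le\rho^{1/8}$. The bonds shorter than $\rho$ contribute at most $C\rho/r^2\le C_*\rho^{1/2}$ to $F(r)$, because $t\Phi\le C$. By \eqref{H} and Lemma~\ref{mono},
\[
X(r):=\bar\mu(\Rn)+C_*\rho^{1/2}-F(r)
\]
is therefore nonnegative and nondecreasing, and $rX'=\Delta$.

Let $1\le M\le\Theta$ be constants to be chosen. Until they are fixed, $C$ does not depend on them. We set
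\[
m_r(x):=r\sup_{0<s\le3Lr}\frac{\nu(B_s(x))}{s^n},\qquad N(r):=\int|f|^2\big(1\wedge(m_r/\Theta)^{1/2}\big)\dd x .
\]
The function $N$ is nondecreasing. With $U:=\{m_r>\Theta\}$, we split it as $N=N^++\Theta^{-1/2}N^-$, where
\[
N^+:=\int_U|f|^2,\qquad N^-:=\int_{\Rn\sm U}|f|^2m_r^{1/2}.
\]
Since $m_{r/4}\le m_r/4$, we have
\begin{equation}\label{Nm}
N^-\le2\Theta^{1/2}\big(N(r)-N(r/4)\big).
\end{equation}
Finally let $Y:=X+N$, so that $0\le Y\le C_\Lambda$.

\smallskip
\textbf{Light and heavy nodes.} We pass to rescaled variables, and let $N_z^\pm$ be the parts of $N^\pm$ coming from $B_L(z)$. Call $z$ \emph{heavy} if $\nu(B_{4L}(z))>M$, and \emph{light} otherwise. Let $k_H$ be the number of heavy nodes.

Let $z$ be light. In $B_L(z)$ we have $m_r\ge c\nu_z$, and only radii less than $1$ can make $m_r$ exceed $\Theta$. The weak-type maximal inequality gives
\[
\Ln(U\cap B_L(z))\le C\nu_z/\Theta\le CM/\Theta .
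\]
Set $\varsigma:=M(M/\Theta)^{2/p-1}$. We split $f$ into its parts in $U$ and outside $U$, and apply H\"older's inequality. We find
\begin{equation}\label{light}
E_z\nu_z^{1/2}+\frac{\nu_z}\Theta\int_{B_L(z)}|f|^2\le C\big(N_z^-+\varsigma N_z^+\big).
\end{equation}
Next,
\[
|f|^2*\varrho(x)-|f*\varrho(x)|^2=\int\varrho(x-y)\,|f(y)-f*\varrho(x)|^2\dd y .
\]
Keeping only the integral over $U$, we deduce
\[
|f*\varrho|^2\le\big(|f|^2(1-\tfrac121_U)\big)*\varrho+(1_U*\varrho)\,|f*\varrho|^2 .
\]
In $B_1(z)$ the last term is bounded by \eqref{light}. Near heavy nodes we use instead $|f*\varrho|^2\wedge C\le C$ and $q_z\le1$. Hence
\begin{equation}\label{acc1}
\int|f*\varrho|^2\wedge C+C\sum_zq_z\le\int|f|^2-\big(\tfrac12-C\varsigma\big)N^++C\Big(\sum_zD_z+N^-+k_H\Big).
\end{equation}

To count the heavy nodes, let $A$ be the union of the closed balls of radius $4L$ about them. Then $Mk_H\le C\nu(A)$. The bonds which meet $A$ contribute at most $Ck_H$ to $F$, and the others are controlled by \eqref{H} with $O=\Rn\sm A$. Thus $\bar\mu(A)\le X+Ck_H$, where $X$ is also rescaled.

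We have $\hn(S\cap A)\le Ck_H$. Since $m_r\ge c|f|^2$ almost everywhere, we also have
\[
\int_A|f|^2\le N^++CN^-+\Ln(A).
\]
For $M$ large we conclude that
\begin{equation}\label{acc2}
k_H\le\frac CM\big(X+N^++N^-\big).
\end{equation}

We now fix $M$ large, and then $\Theta$ so large that $\varsigma$ is small. We insert \eqref{acc1} and \eqref{acc2} in \eqref{Rb}, and use \eqref{sumD} and \eqref{Nm}. In the original variables, the function of Proposition~\ref{rough} satisfies
\begin{equation}\label{acc3}
\begin{split}
\int_\Omega|e(w)|^2+\mathcal A\le{}&\int|f|^2+\mu(\Rn)-\tfrac14Y(r)\\
&+C\big(\Delta(4Lr)+N(r)-N(r/4)\big)+C\rho^{1/8}.
\end{split}
\end{equation}

It remains to add the boundary datum. We have $\|(1_\Omega e(u_0))*\varrho_r-1_\Omega e(u_0)\|_{L^2}\le C_\Lambda\sqrt r$. Together with \eqref{Rc}, this gives
\[
\Big|\int_\Omega\mathbb Ce(u_0):(e(w)-f)\Big|\le C_\Lambda\sqrt r\,\big(1+\Delta(4Lr)\big).
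\]
By \eqref{acc3}, $\mathcal A\le C_\Lambda(1+\Delta(4Lr))$. Using \eqref{Ra} for $t\le\rho^n$, we obtain for small $\rho$
\begin{equation}\label{key}
\G^{\rho^n}(u_0+w,K)\le\mathcal E+R(r)+C_\Lambda\rho^{1/16},
\end{equation}
where
\[
R(r):=-\tfrac14Y(r)+C\big(\Delta(4Lr)+N(r)-N(r/4)\big).
\]

\smallskip
\textbf{The choice of the scale.} Let $r_k:=\rho^{1/8}(32L)^{-k}$ and $Y_k:=Y(r_k)$ for $0\le k\le k_*$, where $k_*$ is the last index with $r_k\ge\rho^{1/4}$. We average $R$ over $[4r_{k+1},8r_{k+1}]$ with respect to $\dd r/r$. For each $k<k_*$, this gives a scale $r$ in this interval with
\begin{equation}\label{hole}
R(r)\le-\tfrac14Y_{k+1}+C_2\,(Y_k-Y_{k+1}).
\end{equation}
If the right side is nonpositive for some $k$, we choose the corresponding $r$. Otherwise $Y_{k+1}\le\frac{4C_2}{4C_2+1}Y_k$ for every $k<k_*$. Since $k_*\ge c\log(1/\rho)$, the scale corresponding to $k=k_*-1$ then satisfies $R(r)\le C_\Lambda\rho^\alpha$, for some $\alpha\in(0,\frac1{16}]$.

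In both cases \eqref{key} gives the energy estimate. Moreover $\Delta(4Lr)\le C_\Lambda$ at the chosen scale, so \eqref{Rc} gives the estimate in measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Extend $u-u_0$ and $f:=e(u)-e(u_0)$ by zero outside $\Omega$. Let $J$ be the set whose measure appears in \eqref{G}, and let $\mu:=\hn\mres J$. We use the trace and slicing theorems for $GSBD$ \cite[Sections 5, 8 and 9]{DM}. For each $\xi$, on almost every line in direction $\xi$, the function $(u-u_0)\cdot\xi$ is locally $SBV$ outside $\overline\Omega_N$, has derivative $f\xi\cdot\xi$, and jumps only on $J$.

So $j=0$ on almost every bond which meets neither $J$ nor $\overline\Omega_N$. By \eqref{crofton}, $(u-u_0,f,\mu)$ is $\rho$-admissible for every $\rho$, and $\mathcal E=\G(u)$. We apply Theorem~\ref{abstract} with $\rho=\delta^{1/n}$ and rename the exponent.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{high}]
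Take the data of the previous proof. By minimality, \eqref{key} gives $R(r)\ge-C_\Lambda\rho^{1/16}$ for almost every $r$. So \eqref{hole} yields
\[
Y_{k+1}\le\frac{4C_2}{4C_2+1}\,Y_k+C_\Lambda\rho^{1/16},
\]
and hence $Y_{k_*}\le C_\Lambda\rho^\alpha$. Since $m_r\ge cr|f|^2$ and $r_{k_*}\ge\rho^{1/4}$,
\[
\int_{\{|f|^2>C\rho^{-1/4}\}}|f|^2\dd x\le N(r_{k_*})\le C_\Lambda\rho^\alpha
\]
for all small $\rho$. Thus $f\in L^{2+\gamma}$ for every $\gamma<8\alpha$.
\end{proof}

\section{Rates for the approximation of brittle fracture energies}\label{s6}

We first check that phase field configurations give admissible data.

\begin{lemma}\label{ATadm}
Let $\G_{\varepsilon,\eta}(u,v)\le\Lambda$ and $\rho:=\varepsilon^{1/8}\le\frac14$. There are $f$ and $\mu$ such that $(u-u_0,f,\mu)$ is $\rho$-admissible and $\mathcal E\le\G_{\varepsilon,\eta}(u,v)+C_\Lambda\rho$.
\end{lemma}

\begin{proof}
Extend $u-u_0$ by $0$ and $v$ by $1$. Both are locally $H^1$ outside $\overline\Omega_N$. Let $V:=\{v\le1-\rho\}$, and set in $\Omega$
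\[
f:=e(u)1_{\Omega\sm V}-e(u_0),\qquad g:=|e(u)|\,1_{V\cap\{v>\rho\}}.
\]
Then
\[
\int_\Omega|f+e(u_0)|^2\le(1-\rho)^{-2}\int_\Omega v^2|e(u)|^2,\qquad\Ln(V)\le\frac{4\Lambda\varepsilon}{\rho^2}=4\Lambda\rho^6 .
\]
By the Cauchy--Schwarz inequality, $\|g\|_{L^1}\le2\Lambda\rho^2$.

On almost every bond outside $\overline\Omega_N$ we have $j=\int_{[x,y]\cap V}e(u)\xi\cdot\xi$. If $v>\rho$ on the bond, then $\psi(j/\lambda)\le C\lambda^{-1}\int_{[x,y]}g$. Otherwise either an endpoint lies in $V$, or $v$ descends from $1-\rho$ to $\rho$ and returns. In the latter case $\int_{[x,y]}(1-v)|\partial_\xi v|\ge1-2\rho$. Integrating over the bonds in $O$, we see that admissibility holds with
\[
\mu:=\Big(\frac{(1-v)|\nabla v|}{1-2\rho}+\frac C\rho\,(1_V+g)\Big)\Ln\mres\Omega .
\]
We conclude by Young's inequality $(1-v)|\nabla v|\le\frac{(1-v)^2}{4\varepsilon}+\varepsilon|\nabla v|^2$.
\end{proof}

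\begin{proof}[Proof of Theorem~\ref{rate}]
Both infima lie between $0$ and $2\G(u_0)$. So we may assume that the right side of each estimate is small. For $\varepsilon$ bounded below, \eqref{rate2} holds with $w=u_0$ after enlarging $C$.

\smallskip
\textbf{The lower bound.} Lemma~\ref{ATadm} and Theorem~\ref{abstract} give \eqref{rate2}. In particular $\min\G\le\inf\G_{\varepsilon,\eta}+C_\Lambda\varepsilon^\alpha$, after renaming the exponent. The same bound holds for the infimum over finite elements, which is larger.

\smallskip
\textbf{The upper bound.} Let $h:=0$ in the continuous case, and set
\[
\theta:=\Big(\varepsilon+\frac\eta\varepsilon+\frac h\varepsilon\Big)^{1/2},\qquad\delta:=\theta^{1/4},\qquad t_0:=\varepsilon\theta .
\]
Apply Theorem~\ref{main} to a minimiser of $\G$. We obtain a $\delta$-regular pair $(w,K)$ with $\G^\delta(w,K)\le\min\G+C_\Lambda\delta^\alpha$. Let $a$ be as in Definition~\ref{reg}, let $\mathcal A$ be the surface term of $\G^\delta(w,K)$, and let $d:=\dist(\cdot,K)$. We define
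\[
U:=\Big(1\wedge\frac{(d-t_0)_+}{t_0}\Big)(w-u_0-a),\qquad V:=1-\frac{\big(e^{-(d-5t_0)_+/(2\varepsilon)}-\theta\big)_+}{1-\theta}.
\]
Then $V=0$ on $K_{5t_0}$, and $V=1$ outside $K_{t_1}$, where $t_1:=5t_0+2\varepsilon\log(1/\theta)\le\delta/4$. So $(u_0+U,V)$ satisfies the boundary conditions.

The phase field energy density of $V$ is at most $(1-\theta)^{-2}(2\varepsilon)^{-1}e^{-(d-5t_0)_+/\varepsilon}$, and it vanishes outside $K_{t_1}$. Since $\Ln(K_t)\le2t\mathcal A$ for $t\le\delta$, the layer cake formula bounds its integral over $\Rn$ by $(1+C\theta)\mathcal A$.

Outside $K_{2t_0}$ we have $e(u_0+U)=e(w)$. Inside, $V=0$ and $|\nabla U|\le C/(\delta t_0)$. So the elastic energy there is at most $C_\Lambda\eta/(\delta^2t_0)\le C_\Lambda\theta^{1/2}$. Altogether,
\[
\G_{\varepsilon,\eta}(u_0+U,V)\le\G^\delta(w,K)+C_\Lambda\theta^{1/2},
\]
which proves \eqref{rate1}.

\smallskip
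\textbf{Finite elements.} Let $V':=V*\varrho_{t_0}$. By convexity, its phase field energy on $\Rn$ does not exceed that of $V$. Moreover $|\nabla^2V'|\le C/(\varepsilon t_0)$. Let $U_h$ and $V_h$ be the nodal interpolants of $U$ and $V'$. They satisfy the boundary conditions. Since $h\le\theta t_0$, we have $V_h=0$ on $K_{3t_0}$ and
\[
|V_h-V'|+\varepsilon|\nabla(V_h-V')|\le C\theta .
\]
The left side vanishes outside $K_{2t_1}$, which has volume at most $C_\Lambda\varepsilon\log(1/\theta)$. So the phase field energy increases by at most $C_\Lambda\theta^{1/2}$.

The elements which meet $K_{2t_0}$ lie in $K_{3t_0}$, and on them $|\nabla U_h|\le C/(\delta t_0)$. Their elastic energy is therefore bounded as before. On the other elements $|\nabla(U_h-U)|\le Ch/\delta$. Hence $\G_{\varepsilon,\eta}(u_0+U_h,V_h)\le\G^\delta(w,K)+C_\Lambda\theta^{1/2}$, and the proof is complete.
\end{proof}

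\begin{remark}
In \cite{CC} the elastic term has coefficient $v$, with the constraint $\eta\le v\le1$. Theorem~\ref{rate} holds for this functional too. The lower bound is unchanged because $v\ge v^2$. In the upper bound we replace the phase field $V$ by $\eta+(1-\eta)V$, and likewise $V_h$.
\end{remark}

\end{document}
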